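# Robust Parameterized Verification of Timed Networks with Controllers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of networks of timed automata is *robustly correct* if there is one tolerance δ > 0 such that networks of every size remain correct when all clock constraints are relaxed by δ. We prove that robust correctness is decidable in EXPSPACE, for safety and liveness, whenever communication cannot count processes. This covers location guards, lossy broadcast and read/write registers, in dense time, with controllers, any number of clocks and unrestricted clock invariants. For disjunctive timed networks with a controller the problem is EXPSPACE-complete, although with perfect clocks reachability is undecidable already for one clock per process. The proof takes limits of configurations as δ tends to 0 and the network grows, and reduces these limits to finitely many shapes by a fixed-point theorem from topological dynamics.

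**Keywords:** networks of timed automata, parameterized verification, robustness

## 1 Introduction

A real-time protocol should work for any number of participants, and it should work with imperfect clocks. Parameterized verification addresses the first requirement and robustness analysis the second. This paper addresses both at once.

For timed networks with a controller and rendezvous communication, reachability is decidable with one clock per process and no invariants [3], and undecidable with two clocks [1]. Decidability returns for non-strict constraints, but not under a topological notion of robust acceptance [2]. Without a controller, liveness is decidable in discrete time [5].

A second line of work studies *disjunctive timed networks* (DTNs), where a transition may require another process to be in a given location. Cutoffs exist when the observed locations have no invariants [18]. André, Jacobs, Karra and Sankur [6] removed this restriction. They compute the finite local traces of timelock-free DTNs and lossy broadcast timed networks (LBTNs), and decide reachability for synchronizing timed networks (STNs). Their networks have perfect clocks and no controller, and their abstraction does not preserve liveness. They suggest stronger primitives and controllers as directions for extension.

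For a single timed automaton, Puri [17] and De Wulf et al. [11] showed how to decide whether some positive relaxation of the guards preserves safety. This was extended to ω-regular properties [9, 10]. For time Petri nets, robustness under guard relaxation is undecidable in general [4]. To our knowledge, the existence of one tolerance for all network sizes was not known to be decidable for any of the network models above.

We show that it is decidable for all primitives that depend only on *which* local transitions are taken, and not on how many processes take them.

The difficulty is the order of the quantifiers. For a fixed rational δ, digitization [13] reduces the question to discrete time, but trying smaller and smaller values terminates only on correct systems. For a fixed network size, Puri's method applies, but a counterexample may need more and more processes as δ decreases. Nor can δ be treated as an ordinary timing parameter, since one parameter already makes DTNs with invariants undecidable [7].

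**Detailed Example.** Consider an alarm relay with one clock $c$ per process. All processes start in *idle*, and location *alarm* has the invariant $c\le0$.

| Transition | Clock guard | Another process must be in | Reset |
|---|---|---|---|
| idle → alarm | $c\le 0$ | | $c$ |
| idle → alarm | | alarm | $c$ |
| alarm → done | | | |
| idle → error | $c\ge 1$ | alarm | |

With perfect clocks, *alarm* is occupied only at time 0, so *error* is unreachable. With tolerance δ and $n$ processes, the alarm ends by time $(n+1)\delta$. The network of size $n$ is therefore safe for $\delta<1/(n+2)$.

However, for every δ > 0, about $1/\delta$ processes can relay the alarm until time 1. Each instance is robustly safe, and the family is not. As δ tends to 0, the clock values in these counterexamples fill an interval. Our algorithm works with such limit configurations.

**Contributions.**

- **Non-counting networks (Section 3).** Robust parameterized model checking is in EXPSPACE. This includes liveness with fairness for every process, and needs no timelock-freedom assumption.
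- **DTNs and LBTNs with a controller (Section 4).** With perfect clocks and unrestricted invariants, reachability is undecidable. Robust safety and robust liveness are EXPSPACE-complete.
- **Synchronizing timed networks (Section 5).** Robust safety is in EXPSPACE if there is no controller and processes can drop out. With a controller and invariants it is undecidable, so the restriction on counting cannot simply be removed.

Several ingredients come from earlier work. Duplicating processes is the copycat argument [12], and deformations of time are used in [8]. Accumulating errors along a cycle is Puri's idea [17]. Our treatment of one time unit draws on the tick encodings and pumping of [10] and on time-bounded verification [15]. The main new step combines Pestov's fixed-point theorem [16] with an alternation between two parts of the time unit. This reduces computations of unbounded duration and population to paths in a finite graph.

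Two longer proofs are in the appendix.

## 2 Preliminaries

Let $C$ be a set of $k\ge1$ clocks. A *guard* is a conjunction of constraints $c\le d$ and $c\ge d$, with $d\in\mathbb N$ in binary. A valuation $v$ *δ-satisfies* these if $v(c)\le d+\delta$ and $v(c)\ge d-\delta$, respectively. All tolerances are smaller than 1. Treating strict constraints as non-strict does not affect whether some positive tolerance is safe.

**Definition 1.** A *non-counting timed network* is a tuple $\mathcal N=(Q,I,C,E,\mathcal H,E_{\rm acc})$, where

- $Q$ is a finite set of locations, and $\emptyset\ne I\subseteq Q$ is the set of initial locations;
- $E$ is a finite set of edges, each with a source, a guard, a set of clocks to reset and a target;
- $\mathcal H\subseteq 2^E$ is the family of *allowed steps*, given by a propositional formula over $E$;
- $E_{\rm acc}\subseteq E$ is the set of accepting edges.

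Let $M$ be the largest constant in a guard. We cap clock values at $M+1$, which no guard can detect. The set of *states* of a process is $S=Q\times[0,M+1]^C$.

A *schedule* of duration $D$ is a sequence $(t_1,H_1)\cdots(t_l,H_l)$ with $0\le t_1\le\dots\le t_l\le D$ and $H_j\in\mathcal H$. A *δ-thread* along it consists of a start state and a path of edges $e_j\in H_j$ from the start location. Clocks advance and are reset as usual, and the guard of $e_j$ must be δ-satisfied at time $t_j$. The *end state* is the state at time $D$, after all steps.

A *δ-computation* is a schedule with a finite nonempty family of δ-threads, one per process, such that $H_j$ is exactly the set of their $j$-th edges. Infinite computations are defined in the same way, with $t_j\to\infty$ and still finitely many processes. An infinite computation is *accepting* if its set of start states is $X_{\rm in}=I\times\{\mathbf 0\}$ and every thread takes infinitely many accepting edges.

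**Example 2.** Give each location an *idle* self-loop. The following features can then be expressed with polynomial overhead, for all tolerances at once.

- *Invariants.* These are upper bounds on clocks. Add to each guard the invariant of the source, and the constraints of the target invariant on clocks that are not reset.
- *Location guards.* An allowed step has at most one non-idle edge. If that edge is guarded by location γ, the step must contain the idle edge of γ. In the DTN, the processes taking the non-idle edge move one after another without delay.
- *Lossy broadcast.* Besides idle edges, a step may contain one sending edge together with matching receiving edges. If several processes send, the receivers hear the first and nobody hears the others.
- *Controllers.* A controller has its own locations, one of them initial, and every step contains exactly one of its edges. All its copies then have the same history and can be identified.
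- *Registers.* A register with separate read and write operations is a controller without clocks.

A controller may also broadcast reliably or test that a location is empty, since both are conditions on the set $H_j$. We call the other processes *users*.

### 2.1 The Robust Parameterized Model Checking Problem

Accepting computations represent violations of a specification.

> **Robust parameterized model checking problem (robust PMCP)**
> **Input:** a non-counting timed network $\mathcal N$.
> **Problem:** Is there δ > 0 such that $\mathcal N$ has no accepting δ-computation?

To check a property of a fixed number of processes, make them controllers and compose them with a timed Büchi automaton for the violations. Its guards are relaxed too. Either declare all user edges accepting, or use them to express fairness.

Safety is a special case. Add a sink whose loop is the only accepting edge, and allow all processes to enter the sink in a bad step.

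Clock drift is also covered. If clocks run at rates in $[1-\varepsilon,1+\varepsilon]$ and guards are relaxed by δ, the true elapsed times satisfy the guards with tolerance $\delta+O(\varepsilon(M+1))$. Asking for positive δ and ε is therefore the same problem.

**Theorem 3.** *The robust PMCP is EXPSPACE-complete. When the answer is positive, a suitable δ can be computed.*

## 3 Robust Model Checking of Non-Counting Networks

### 3.1 Definitions

**Sets of states.** The distance of two states is the maximum difference of their clock values if their locations agree, and $M+2$ otherwise. Let $\mathcal K$ be the space of nonempty closed subsets of $S$ with the Hausdorff distance. It is compact.

For finite $X,Y$ and an integer $D\ge1$, write $X\to_\delta^D Y$ if some δ-computation of duration $D$ has $X$ as its set of start states and $Y$ as its set of end states.

**Warps.** A *warp* is a continuous nondecreasing map $g:\mathbb R\to\mathbb R$ with $g(0)=0$ and $g(t+1)=g(t)+1$. We call $-v(c)$ the *stamp* of clock $c$ in the state $(q,v)$. Below the cap, it is the time of the last reset relative to the present. Warps act on states through their stamps:
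$$g(q,v)=(q,v'),\qquad v'(c)=-g(-v(c)).$$
They act on sets elementwise. An $L$-Lipschitz warp multiplies distances in $\mathcal K$ by at most $L$.

**Lemma 4.**

1. *Computations can be split at integer times. Conversely, $X\to_\delta^D Y\to_\delta^{D'}Y'$ implies $X\to_\delta^{D+D'}Y'$.*
2. *Suppose $X\to_\delta^D Y$ and the finite set $X'$ is within η of $X$. Then $X'\to_{\delta+\eta}^D Y'$ for some $Y'$ within η of $Y$, using the same edge sequences. If $D\ge M+1$, then $Y'=Y$.*
3. *If $X\to_\delta^DY$ and $g$ is an $L$-Lipschitz warp, then $gX\to_{L\delta}^D gY$.*

*Proof.* (1) Splitting is immediate. To concatenate, join each thread of the first computation to each thread of the second that starts in its end state.

(2) For each thread starting in $s$, and each $s'\in X'$ within η of $s$, follow the same edges from $s'$. Clock values change by at most η. After $M+1$ time units, every clock has been reset or has reached the cap.

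(3) Apply $g$ to all step times and initial stamps. If $t'-t\le d+\delta$, then
$$g(t')\le g(t+d+\delta)\le g(t)+d+L\delta.$$
Lower bounds are symmetric. Since $g$ commutes with integer shifts and with capping, each end state is replaced by its image under $g$. ∎

**Limit steps.** For $X,Y\in\mathcal K$, an *ε-witness* is a computation $X'\to_\varepsilon^D Y'$ with $X'$ within ε of $X$ and $Y'$ within ε of $Y$. Write $X\Rightarrow Y$ if an ε-witness exists for every ε > 0. Its duration and its number of processes may depend on ε. Write $X\Rightarrow_1Y$ if the witnesses can all have duration 1.

By Lemma 4, the relation ⇒ is transitive, and Lipschitz warps preserve both ⇒ and $\Rightarrow_1$.

**Lemma 5.** *If $X\Rightarrow X$, then $gX\Rightarrow g'X$ for all Lipschitz warps $g,g'$, with witnesses of duration at least $M+1$.*

*Proof.* By concatenation, $X\Rightarrow X$ has witnesses of duration at least $M+1$. Fix ε and an integer $l\ge1/\varepsilon$. For $0\le i\le l$, the map $g_i=(1-i/l)g+(i/l)g'$ is a Lipschitz warp. Choose an ε-witness from $A_i$ to $B_i$ for $g_iX\Rightarrow g_iX$, of duration at least $M+1$.

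The sets $g_iX$ and $g_{i+1}X$ are within ε of each other, so $B_i$ is within $3\varepsilon$ of $A_{i+1}$. Lemma 4(2) gives a $4\varepsilon$-computation from $B_i$ to $B_{i+1}$. Concatenation yields a $4\varepsilon$-computation from $A_0$ to $B_l$. ∎

**Cells and patterns.** Put $m=k+1$ and divide $[0,1]$ into the *parts* $P_i=[(i-1)/m,\,i/m]$. Let $G$ be the group of bijective warps that fix every multiple of $1/m$.

The orbits of $G$ on $S$ are called *cells*. A cell is determined by a location, the position of each stamp relative to the multiples of $1/m$, and the order of the fractional parts of the stamps. The number of cells is polynomial in
$$\|\mathcal N\|=|\mathcal N|\cdot\big(k(M+2)\big)^k,$$
which is exponential in the input size $|\mathcal N|$.

A *pattern* is a nonempty closed union of cells. Patterns are exactly the fixed points of $G$ in $\mathcal K$. There are finitely many, and $X_{\rm in}$ is one of them.

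The *collapse* $\kappa_i$ is the $m$-Lipschitz warp that maps $P_i$ affinely onto $[0,1]$ and is constant on the other parts. It has three properties.

- **(P1)** If $g,g'\in G$ agree on $P_i$, then $\kappa_ig=\kappa_ig'$.
- **(P2)** If $Z$ is a pattern, so is $\kappa_iZ$. Indeed, for $h\in G$ we have $h\kappa_i=\kappa_ig$, where $g\in G$ is a scaled copy of $h$ on $P_i$ and the identity on the other parts.
- **(P3)** For every cell $r$, some $\kappa_i$ maps the closure $\bar r$ to one state. Indeed, there are $k$ stamps and $k+1$ parts, so some part has no fractional part of a stamp in its interior.

Each $\kappa_i$ is affine on each cell, so $\kappa_iZ$ can be computed cell by cell.

### 3.2 The Pattern Graph

We use the following topological consequence of Ramsey's theorem.

**Theorem 6 (Pestov [16]).** *Give the group of increasing homeomorphisms of $[0,1]$ the topology of uniform convergence. Every continuous action of this group on a nonempty compact Hausdorff space has a fixed point.*

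**Lemma 7.** *For all $l$ and η > 0 there is $L(l,\eta)\ge 1$ with the following property. For any $X_0,\dots,X_l\in\mathcal K$, some $L(l,\eta)$-Lipschitz $g\in G$ brings every $gX_t$ within η of a pattern.*

*Proof.* The group $G$ is a product of $m$ copies of the group in Theorem 6. Each factor acts on the common fixed points of the preceding factors, so $G$ has the same fixed-point property.

The action of $G$ on the compact space $\mathcal K^{l+1}$ is continuous. Hence the closure of the orbit of any tuple contains a tuple of patterns, and some $g$ brings the given tuple to distance less than η from it. We may take $g$ piecewise linear, since such maps are dense in $G$. The same $g$ works on a neighbourhood of the given tuple. Finitely many such neighbourhoods cover $\mathcal K^{l+1}$, and we take the largest of the corresponding Lipschitz constants. ∎

The next lemma handles one time unit. Its proof, in Appendix A.1, encodes schedules as words with small ticks and pumps the ticks.

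**Lemma 8.** *For patterns $Z,Z'$, the relation $Z\Rightarrow_1Z'$ is decidable in space polynomial in $\|\mathcal N\|$.*

**Definition 9.** The *pattern graph* has the patterns as vertices and two kinds of arcs:

- a *unit arc* from $Z$ to $Z'$ whenever $Z\Rightarrow_1Z'$;
- a *jump* from $gZ$ to $g'Z$ whenever $Z$ lies on a cycle of unit arcs and $g,g'\in\{\mathrm{id},\kappa_1,\kappa_2\}$.

**Theorem 10.** *For patterns $Z,Z'$, we have $Z\Rightarrow Z'$ if and only if the pattern graph has a nonempty path from $Z$ to $Z'$.*

Lemma 7 cannot be applied to an entire witness. Its Lipschitz constant depends on the duration, which may grow arbitrarily fast as the tolerance decreases. We therefore apply it to blocks of bounded duration, and make the warps of neighbouring blocks agree on one part.

*Proof.* Every arc belongs to ⇒, using Lemma 5 for jumps. Transitivity gives the "if" direction.

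For the converse, let $K$ be the number of patterns. Choose η > 0 such that

- (i) distinct patterns have distance greater than $2m\eta$;
- (ii) any pair of patterns with an η-witness of duration 1 is a unit arc.

Condition (ii) can be met because each of the finitely many other pairs has no ε-witness of duration 1 once ε is small enough. Put
$$L_2=L(2K,\eta),\qquad L_1=L(2K,\eta/L_2),\qquad \varepsilon=\eta/(L_1L_2).$$
Take an ε-witness for $Z\Rightarrow Z'$ and split it as $X_0\to_\varepsilon^1X_1\to_\varepsilon^1\cdots\to_\varepsilon^1X_D$. Divide it into blocks $b=0,1,\dots$, with consecutive blocks sharing an endpoint. Each block has duration at most $2K$ and, unless it is the only block, at least $K$.

*Choice of warps.* We define $f_b,h_b\in G$ in four stages. On parts that are not mentioned, or for which the neighbouring block does not exist, the map is the identity.

1. For even $b$, choose an $L_1$-Lipschitz $f_b$ that brings all sets of block $b$ within $\eta/L_2$ of patterns.
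2. For odd $b$, let $f_b$ equal $f_{b-1}$ on $P_1$ and $f_{b+1}$ on $P_2$.
3. For odd $b$, choose an $L_2$-Lipschitz $h_b$ that brings all sets $f_bX_t$ of block $b$ within η of patterns.
4. For even $b$, let $h_b$ equal $h_{b+1}$ on $P_1$ and $h_{b-1}$ on $P_2$.

Each $g_b=h_bf_b$ is $L_1L_2$-Lipschitz. For every $t$ in block $b$, the set $g_bX_t$ is within η of a pattern $Z_{b,t}$. For even $b$, this holds because $h_b$ is $L_2$-Lipschitz and fixes all patterns. Moreover, $g_b$ and $g_{b+1}$ agree on $P_1$ if $b$ is even, and on $P_2$ if $b$ is odd.

*Inside a block.* Lemma 4(3) gives $g_bX_t\to_\eta^1g_bX_{t+1}$. By (ii), the patterns $Z_{b,t}$ form a path of unit arcs. Since $g_0X_0$ is within η of $g_0Z=Z$, condition (i) shows that the first path starts in $Z$. Likewise, the last path ends in $Z'$. If there is only one block, we are done.

*Between blocks.* Let $t$ be the endpoint shared by blocks $b$ and $b+1$, and let $P_i$ be the part on which their warps agree. By (P1), $\kappa_ig_bX_t=\kappa_ig_{b+1}X_t$. So $\kappa_iZ_{b,t}$ and $\kappa_iZ_{b+1,t}$ are within $2m\eta$ of each other. By (P2) and (i), they are equal.

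*The path.* For a given block, let $g$ and $g'$ be the collapses associated with its left and right endpoints, using the identity at times 0 and $D$. The block has at least $K$ unit arcs, so some pattern $W$ occurs twice in it and lies on a cycle. Follow the image of the block's path under $g$ until $gW$, jump to $g'W$, and follow the image under $g'$ to the end of the block. These images consist of unit arcs, and the paths of consecutive blocks join. ∎

### 3.3 Deciding the Robust PMCP

A cycle in the pattern graph does not by itself give an accepting computation, since each repetition might consume fresh processes. We therefore require every process to return to the closure of the cell in which it started.

Let $\widehat{\mathcal N}$ extend each location by a *tag*, which is a cell of $\mathcal N$, and a Boolean *flag*. Edges preserve the tag, and accepting edges set the flag. A step is allowed if its underlying set of edges is in $\mathcal H$. For a pattern $Z$ of $\mathcal N$ and $f\in\{0,1\}$, the set
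$$Z^f=\{(s,r,f): r\subseteq Z\text{ is a cell},\ s\in\bar r\}$$
is a pattern of $\widehat{\mathcal N}$.

**Lemma 11.** *The network $\mathcal N$ has an accepting δ-computation for every δ > 0 if and only if some pattern $Z$ satisfies $X_{\rm in}\Rightarrow Z$ in $\mathcal N$ and $Z^0\Rightarrow Z^1$ in $\widehat{\mathcal N}$.*

*Proof.* *Only if.* Fix η, put $L=L(0,\eta)$, and take an accepting $(\eta/L)$-computation. It has finitely many processes and $S$ is compact. So there are integer times $1\le T<T'$ such that every process takes an accepting edge between them, and its states at $T$ and $T'$ are within $\eta/L$ of each other.

Apply a warp from Lemma 7 that brings the set of states at time $T$ within η of a pattern $Z$. The warped prefix is an η-witness from $X_{\rm in}$ to $Z$.

In the warped segment from $T$ to $T'$, make one copy of each thread for every cell $r\subseteq Z$ such that the thread starts within η of $\bar r$. Give that copy tag $r$ and flag 0. Each thread has a copy, and each point of each $\bar r$ is within η of the start of a copy tagged $r$. We obtain a $2\eta$-witness from $Z^0$ to $Z^1$. As η tends to 0, one pattern $Z$ occurs infinitely often.

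*If.* Erase the flags, and write $\widehat Z$ for the resulting tagged pattern. Then $\widehat Z\Rightarrow\widehat Z$ has witnesses in which every thread takes an accepting edge. By concatenation, they can have duration at least $M+1$. Lemma 5 gives
$$\widehat Z\Rightarrow\kappa_1\widehat Z\Rightarrow\cdots\Rightarrow\kappa_m\widehat Z\Rightarrow\widehat Z\Rightarrow\widehat Z.$$
Fix ε. Choose ε-witnesses of duration at least $M+1$ for these relations, the last one with accepting edges on all threads. Read cyclically, each witness ends within $2\varepsilon$ of the start of the next. By Lemma 4(2), they combine into a $3\varepsilon$-computation from a finite set $B$ back to $B$. Call it the *loop*.

Let $s,s'\in B$ have the same tag $r$. By (P3), at one of the junctions of the loop all states tagged $r$ are within $2\varepsilon$ of each other. Follow a thread starting in $s$ up to this junction, and continue with the edges of a thread ending in $s'$. This gives a $5\varepsilon$-thread. At least $M+1$ time units remain after the junction, so it ends exactly in $s'$. It also takes an accepting edge.

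Now consider a thread π of the loop, from $s$ to $s'$. Assign two processes to π, starting in $s$ and $s'$. Let them alternate between π and a return thread from $s'$ to $s$. Together, these finitely many processes repeat the schedule of the loop forever and take all its required edges. Any additional process in $B$ can repeat a thread from its state to itself. Every process takes an accepting edge in each repetition.

Finally, erase the tags. From $X_{\rm in}\Rightarrow Z$ and Lemma 4(2), we get a $2\varepsilon$-computation from $X_{\rm in}$ to a set within $3\varepsilon$ of $B$. One traversal of the loop, with tolerance $6\varepsilon$, then ends exactly in $B$. Duplicating threads of this prefix supplies the required number of processes in each state of $B$. We obtain an accepting $6\varepsilon$-computation. ∎

*Proof of Theorem 3.* A pattern is stored with one bit per cell. By Lemma 8, unit arcs, cycles and jumps can be tested in space polynomial in $\|\mathcal N\|$. By Theorem 10 and Savitch's theorem, the same holds for ⇒ between patterns.

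The network $\widehat{\mathcal N}$ has the same clocks and constants as $\mathcal N$, so $\|\widehat{\mathcal N}\|$ is polynomial in $\|\mathcal N\|$. Enumerating $Z$ in Lemma 11 thus takes exponential space. Hardness is Theorem 13 below.

To compute a tolerance, consider $\delta=1/N$. Rounding step times down to multiples of $1/N$ preserves δ-computations, so finitely many states suffice. By the pigeonhole principle, an accepting computation exists if and only if some reachable set has a loop of positive duration in which each thread takes an accepting edge and returns to its own start state. This is a finite reachability question after tagging threads with their start states. On a positive instance, trying $N=2,3,\dots$ terminates. ∎

**Limitations.** The theorem relaxes all constraints, including those of the specification, and we do not consider constraints on clock differences. The procedure finds a safe tolerance, but does not compute the exact supremum of the safe tolerances.

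## 4 Disjunctive and Lossy Broadcast Networks with a Controller

A location guard on γ is simulated by lossy broadcast if processes in γ can announce their location on a self-loop [6]. It therefore suffices to prove both results of this section for DTNs.

**Theorem 12.** *With perfect clocks, strict guards and unrestricted invariants, reachability is undecidable for DTNs and LBTNs with a controller, even if every process has one clock.*

*Proof.* Take a finite automaton with a FIFO queue. It is undecidable whether it can go from its initial state to its final state, starting and ending with an empty queue.

The controller simulates an instruction τ by entering a location $\ell_\tau$ with guard $c>0$, resetting $c$. The invariant of $\ell_\tau$ is $c\le0$. To leave, the controller must observe $\mathit{put}_a$ if τ writes $a$, and $\mathit{get}_a$ if τ reads $a$. From the final state, it can enter *goal* when $c>1$.

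A user stays in its initial location or follows the path
$$\mathit{init}\to\mathit{put}_a\to\mathit{hold}_a\to\mathit{get}_a\to\mathit{done}.$$
The first move observes an instruction writing $a$ and resets $c$. The third requires $c=1$ and observes an instruction reading $a$. The three inner locations have the invariants $c\le0$, $c\le1$ and $c\le1$.

Suppose *goal* is reached. Instructions occur at distinct times. A write of $a$ at time $t$ involves a user that must observe a read of $a$ at time $t+1$, since the final wait takes the computation past that time. Conversely, a read of $a$ at time $t+1$ observes a user that saw a write of $a$ at time $t$. So the reads are exactly the writes shifted by one time unit. The instructions form a queue run ending with an empty queue.

Given such a run, assign times from left to right. Perform each read one unit after its matching write. Perform each write strictly after the previous instruction and strictly before the earliest pending read. With one user per write, the network reaches *goal*. ∎

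This construction uses invariants that can block time, which [6] excludes and Theorem 3 permits.

**Theorem 13.** *Robust safety and robust liveness are EXPSPACE-complete for DTNs and LBTNs with a controller.*

*Sketch.* Membership follows from Example 2 and Section 3. For hardness, the controller announces a computation of an exponential-space Turing machine. Each user stores a tape address in its clocks and checks the accesses to that cell. The simulation is faithful for every $\delta<1/2$. The full proof is in Appendix A.2. ∎

## 5 Synchronizing Timed Networks

In an STN, a rule is a tuple of edges taken simultaneously by distinct processes, one per edge. Such rules can count. Without a controller, counting does not affect safety, provided processes can *drop out*: every location has an unguarded single-process rule leading to a sink without an invariant. The argument is the copycat property, used for perfect clocks in [6].

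**Corollary 14.** *For STNs without a controller in which processes can drop out, it is decidable in EXPSPACE whether a given location is unreachable for some δ > 0 and all network sizes.*

*Proof.* Allow the steps that consist of all edges of one rule together with idle edges. Every computation of the STN gives a computation of this non-counting network.

Conversely, fix a finite δ-computation of the non-counting network from $X_{\rm in}$. We claim that, for every $j$ and $n$, the STN with tolerance δ can reach a configuration at time $t_j$ with at least $n$ processes in each state occupied after step $j$, and all other processes in the sink.

For the induction step, start with sufficiently many processes in each state. The next delay is possible because every process outside the sink shares its state with a thread. For each moving thread, fire the rule $n$ times with processes in that thread's state. Fill each other role with processes in the state of a thread that takes that role. Keep $n$ processes for each idle thread, and let the rest drop out.

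The two models thus reach the same locations other than the sink, which is always reachable. Theorem 3 applies. ∎

With a controller, the known use of invariants as zero tests [14] survives relaxation.

**Proposition 15.** *Robust safety and robust liveness are undecidable for STNs with a controller and invariants.*

*Proof.* Represent two counters by the numbers of users in two locations with invariant $c\le2$. By rendezvous, the controller can add a user, remove one, or reset a user's clock. To test a counter for zero, it waits at least 3 time units while offering resets only to the other counter. For $\delta<1/2$, the test can be completed exactly when the counter is empty. Hence, for all these tolerances, the controller can reach its halting location if and only if the simulated two-counter machine halts. For liveness, let it offer resets forever after halting. ∎

## 6 Conclusion

We have shown that the existence of one clock tolerance for all network sizes is decidable whenever communication cannot count. Controllers, unrestricted invariants and liveness all fit within exponential space, the bound obtained in [6] for reachability with perfect clocks and no controller. Table 1 summarizes the results.

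**Table 1.** Networks with any number of clocks and with invariants. Entries marked † assume that processes can drop out. The two robust columns are proved here.

| Model | Reachability, perfect clocks | Robust safety | Robust liveness |
|---|---|---|---|
| DTN, LBTN | in EXPSPACE† [6] | in EXPSPACE | in EXPSPACE |
| DTN, LBTN with controller | undecidable (Theorem 12) | EXPSPACE-complete | EXPSPACE-complete |
| STN | in EXPSPACE† [6] | in EXPSPACE† | ? |
| STN with controller | undecidable [1] | undecidable | undecidable |

We leave open robust liveness for STNs without a controller, and tight bounds on how small a safe tolerance may have to be.

## A Omitted Proofs

### A.1 Proof of Lemma 8

Fix patterns $Z,Z'$.

**Grid words.** A *grid word* is a word $w=w_1\#w_2\#\cdots\#w_m$, where $w_i\in(\mathcal H\cup\{\tau\})^*$ contains $N_i\ge1$ *ticks* τ. Put $N=\sum_iN_i\ge2$.

Let $\theta_0<\dots<\theta_N$ divide each part $P_i$ into $N_i$ equal pieces, and extend this sequence by $\theta_{p+N}=\theta_p+1$. The *mesh* is the length of the longest piece. The *index* of a position in $w$ is the number of ticks before it. The word describes a schedule of duration 1, in which a letter $H$ of index $i$ occurs at time $\theta_i$.

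A *grid thread* consists of a start location, a path that takes one edge from each letter $H$, and integers $p_c,p'_c$ for each clock $c$. The *current stamp* of $c$ is $p_c$ before its first reset, and afterwards the index of its latest reset. We require:

- **(G1)** The *start state*, with clock values $-\theta_{p_c}$, lies in $Z$. The *declared end state*, with the last location of the path and clock values $1-\theta_{p'_c}$, lies in $Z'$.
- **(G2)** At an edge of index $i$, let $p$ be the current stamp of $c$. A constraint $c\le d$ requires $i-p-dN\le1$. A constraint $c\ge d$ requires $p+dN-i\le1$.
- **(G3)** The final current stamp $p$ of $c$ satisfies $|p'_c-\max(p,-MN)|\le1$.

If the mesh is μ, a grid thread is a μ-thread, and its actual end state is within μ of its declared end state.

**Automata.** We use nondeterministic finite automata that read grid words with inserted markers.

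- For $e\in E$, the automaton $\mathcal A_e$ reads one marker, placed before a letter $H$. It accepts if some grid thread takes $e$ there.
- For a cell $r\subseteq Z$, the automaton $\mathcal A_r$ reads one marker per clock. It accepts if some grid thread starts in $r$ and, for each $c$, the marker of $c$ has index $p_c\bmod N$.
- For a cell $r\subseteq Z'$, the automaton $\mathcal A'_r$ does the same for the declared end state and the integers $p'_c$.

These automata have size polynomial in $\|\mathcal N\|$, independently of $N$. To see this, write each $p_c$ and $p'_c$ as an index plus a multiple of $N$. The automaton stores the multipliers, and guesses the edges and any indices that are not marked.

Condition (G1) depends only on the locations, the multipliers, and the order of these $2k$ indices relative to each other, the separators and the ends of the word.

Conditions (G2) and (G3) are Boolean combinations of inequalities $x-y+jN\le1$ with indices $x,y\in[0,N]$. Such an inequality is false for $j\ge2$ and true for $j\le-1$. For $j=0$ it says $x-y\le1$, and for $j=1$ it says $x+(N-y)\le1$. So each clock needs only a constant number of tick distances, truncated at 2. Distances to future positions are guessed and later verified. In total, $|Q|(k(M+2))^{O(k)}$ states suffice.

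For an unmarked word $u$, let $h(u)$ be the tuple of its Boolean transition matrices in all these automata. Then $h$ is a morphism into a finite monoid, whose elements can be stored in space polynomial in $\|\mathcal N\|$.

**Certificates.** Consider a grid word with factorizations $w_i=x_iy_iz_i$. Let $w[l]$ be obtained by replacing every $y_i$ by $y_i^l$. A *standard marking* of $w[l]$ for a cell $r$ places the clock markers as follows.

- If the stamp of a clock has fractional part $(i-1)/m$ in $r$, its marker is at the beginning of the $i$-th segment.
- If the fractional part lies in the interior of $P_i$, the marker is immediately before a copy of $y_i$. Equal fractional parts use the same copy, and larger ones use later copies.

Markers at the same position appear in a fixed order. The factorized word is a *certificate* if:

- **(C1)** Each of $x_i,y_i,z_i$ contains a tick, and
$$h(x_iy_i)=h(x_i),\qquad h(y_iy_i)=h(y_i),\qquad h(y_iz_i)=h(z_i).$$
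- **(C2)** At every letter $H$ of $w$, every $e\in H$ is taken by some grid thread.
- **(C3)** For every cell $r\subseteq Z$, the automaton $\mathcal A_r$ accepts a standard marking of $w[k]$ for $r$. The same holds for $\mathcal A'_r$ and every cell $r\subseteq Z'$.

We show that a certificate exists if and only if $Z\Rightarrow_1Z'$.

**A certificate gives witnesses.** By (C1), every letter of $w[l]$ has the same $h$-values to its left and right as the corresponding letter of $w$. Hence (C2) holds for $w[l]$. Also by (C1), acceptance of a standard marking depends neither on $l\ge k$ nor on the copies chosen.

Take all grid threads along $w[l]$. They form a computation whose tolerance is the mesh, and the mesh tends to 0 as $l$ grows. The start states lie in $Z$ and include all those described by standard markings. These become dense in each cell of $Z$, since the copies of $y_i$ become dense in $P_i$. The same holds for the declared end states and $Z'$. Thus $Z\Rightarrow_1Z'$.

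**Witnesses give a certificate.** Let $N$ be a large multiple of $m$, and take an ε-witness of duration 1 with $\varepsilon=1/(2N)$. Form a grid word $w$ with $N_i=N/m$ by giving a step at time $t$ the index $\lfloor Nt\rfloor$.

Take a thread of the witness, any $s\in Z$ within ε of its start, and any $s'\in Z'$ within ε of its end. Round the stamps of $s$ and $s'$ down to multiples of $1/N$. Rounding is monotone, commutes with integer shifts and fixes multiples of $1/m$. It therefore maps each cell into its closure, which gives (G1).

Before rounding, the guards and the end condition hold with error at most $2\varepsilon=1/N$. For an integer $j$, the inequality $a-b\le j$ implies $\lfloor a\rfloor-\lfloor b\rfloor\le j$. So (G2) and (G3) hold after rounding, and we have a grid thread.

This proves (C2). Moreover, every point of $Z$ whose stamps are multiples of $1/N$ can be chosen as $s$ for some thread, so it starts a grid thread. Likewise, every such point of $Z'$ is a declared end state.

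For $N$ large enough, Ramsey's theorem gives positions $\pi_0<\dots<\pi_{k+2}$ of distinct indices in each $w_i$ such that all factors between two of them have the same $h$-value. This value is idempotent. Let $x_i$ end at $\pi_1$, let $y_i$ run from $\pi_1$ to $\pi_2$, and let $z_i$ be the rest. Then (C1) holds.

For a cell $r\subseteq Z$, mark $w$ as in a standard marking, but use the positions $\pi_1,\dots,\pi_k$ in place of the copies of $y_i$. These markers describe a grid point of $r$, so $\mathcal A_r$ accepts. The factors between markers have the same $h$-values as in a standard marking of $w[k]$. The same argument applies to $Z'$, and (C3) follows.

**The algorithm.** Guess a factorized word letter by letter. Store the $h$-values of its factors, whether each factor contains a tick, and the $h$-value of the current prefix. Also guess the $h$-value of the remaining suffix. Verify this guess by multiplication at each letter, and check that it is the identity at the end.

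The prefix and suffix values suffice to check (C2) at each position. The values of the factors suffice to check (C1) and (C3). The space used is polynomial in $\|\mathcal N\|$, and Savitch's theorem completes the proof. ∎

### A.2 Proof of the Lower Bound in Theorem 13

Take a deterministic Turing machine and a number $l$ in unary. Deciding whether the machine accepts from the blank tape within cells $0,\dots,2^l-1$ is EXPSPACE-complete.

A *log* is a sequence of entries. Each entry consists of $l$ address bits, least significant first, followed by a machine transition. A log describes an accepting run exactly when:

1. its first address is 0, and its transitions lead from the initial to the accepting control state;
2. for every address α that occurs, each entry at α reads the symbol last written there, initially blank, and the next entry has address α ± 1 as prescribed, without overflow.

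A deterministic automaton of polynomial size checks condition 1. For a given α, another checks condition 2, querying at most one bit of α per letter.

**The controller.** It first waits at least 4 time units. It then displays a start symbol followed by a guessed log satisfying condition 1, one symbol per round. Its location shows the symbol and the parity of the round. Each round lasts at least 3 time units. After completing the last round, it enters *goal*.

**The users.** A user becomes active by observing the start symbol and resetting a clock $y$. From then on it has the invariant $y\le2$, and it resets $y$ only when observing the controller.

It first chooses an address by resetting exactly one of the clocks $x_b^0,x_b^1$ for each bit position $b$. It tests that bit $b$ equals $i$ by the guard $x_b^i\le2$. A self-loop with this guard resets $x_b^i$.

When the user observes a new parity, it feeds the displayed symbol to its checker for condition 2. There is no such transition if the checker rejects. Observing the same parity again only resets $y$.

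Finally, the controller can complete a round displaying a machine transition only by observing a user that has processed this round and recognized its own address in the entry.

**Correctness.** Let $\delta<1/2$. A clock not selected with the address is never reset and has value at least $4-\delta>2+\delta$. So no bit query is answered incorrectly.

An active user observes the controller at least every $2+\delta$ time units, and a round lasts at least $3-\delta>2+\delta$. Every active user therefore processes every completed round. If *goal* is reached, every address in the log is held by a user whose checker has not rejected. Hence the machine accepts.

Conversely, if the machine accepts, take one user per address. Let each user observe the controller and refresh its selected clocks once per time unit. The network reaches *goal* with δ = 0.

Thus the network is robustly safe exactly when the machine does not accept. For liveness, let users enter a sink without an invariant on observing *goal*, and give *goal* the controller's only accepting loop. The construction is polynomial, and EXPSPACE is closed under complement. ∎
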